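\documentclass[11pt,reqno]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathbb D}
\newcommand{\E}{\mathbb E}
\newcommand{\Sc}{\mathcal S}
\newcommand{\pa}{\partial}
\newcommand{\ov}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\g}{\gamma}
\newcommand{\G}{\Gamma}
\newcommand{\Om}{\Omega}
\newcommand{\ka}{\kappa}
\newcommand{\vep}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\title{\bf Far-field determination of a nonlocal rough interface and buried obstacles at a single frequency}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
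Two lossless media in the plane are separated by a bounded graph, which may be rough along its whole length, and contain sound-soft obstacles. We ask whether the reflection and transmission of propagating waves at one frequency determine the interface and the obstacles. In the Born approximation they do not, because of the diffraction limit. We prove that the exact data do so almost surely for every non-flat, bounded, stationary ergodic random interface with exponentially decaying correlations. They also do so for a generic decaying interface and for every interface that is flat on a half-line. Uniqueness holds at every frequency and among all bounded, locally Lipschitz graphs, without smallness assumptions. The proof recovers the evanescent near field from the far field by alternating an analytic continuation with the optical theorem.

\medskip
\noindent{\bf Key words.} Inverse acoustic scattering, nonlocal rough interfaces, buried obstacles, random surfaces, diffraction limit

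\medskip
\noindent{\bf AMS subject classifications.} 35R30, 35P25, 35R60, 78A46
\end{abstract}

\section{Introduction}

This paper concerns time-harmonic waves in the plane, scattered by an unbounded penetrable interface and by sound-soft obstacles buried near it. The interface is the graph of a bounded function $f$ and separates media with wavenumbers $\ka_1<\ka_2$. It need not be periodic or flat at infinity. The inverse problem is to find the interface and the obstacles from the scattering matrix at one frequency. This operator describes how propagating plane waves, arriving from either side, are reflected and transmitted. It is what can be measured far from the interface.

When the interface is a local perturbation of a line, Li, Yang and Zhang \cite{LYZ} reconstruct it together with the obstacles by a linear sampling method with near-field data. They single out nonlocal perturbations as the open case. For nonlocal surfaces, uniqueness has been proved in lossy media by Chandler-Wilde and Ross \cite{CR} and by Bao, Liu, Li and Zhang \cite{BLLZ}. With incident point sources it has been proved by Hu \cite{Hu}, Lu and Zhang \cite{LZ}, and Wu and Yang \cite{WY}. These results use fields measured at a finite distance, which contain evanescent waves. With far-field data, uniqueness is known among locally rough surfaces (see, e.g., \cite{ZZ,ZHY}), where compact support allows the near field to be recovered from the far field.

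There are two reasons to expect that far-field data are insufficient for a nonlocal interface. First, the linearization of the scattering matrix at a flat interface sees the Fourier transform of $f$ only on $(-2\ka_2,2\ka_2)$. This is the diffraction limit, which near-field imaging is designed to overcome \cite{BL}. Second, Grinevich and Novikov \cite{GN} found real Schwartz potentials in the plane that are exactly invisible at a fixed energy. On the other hand, experiments and physical arguments \cite{CC,Si} suggest that multiple scattering carries subwavelength information to the far field. Uniqueness theorems for compact scatterers cannot test this suggestion, since there the linearized data already suffice by analyticity. A nonlocal interface does test it.

We prove that the scattering matrix determines the interface and the obstacles in each of the following cases. The competing interface is always an arbitrary bounded, locally Lipschitz graph, with its own obstacles.
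\begin{enumerate}
\item[(i)] The interface is a typical sample of a non-flat, bounded, stationary ergodic process with exponentially decaying correlations, or more generally of a process satisfying one explicit spectral condition (Theorem \ref{t:random}).
\item[(ii)] The interface is nearly flat on a sequence of long intervals (Theorem \ref{t:flat}). This includes a residual set of profiles in $C_0^1(\R)$ or in the Schwartz space, and every profile vanishing on a half-line. In particular, no reshaping of a flat interface can make a buried obstacle invisible.
\item[(iii)] Every nonzero beam arriving within some narrow cone of grazing directions is partly scattered out of that cone (Theorem \ref{t:main}). This is a condition on the measured data alone.
\end{enumerate}
Some hypothesis is necessary, as subwavelength gratings show (Remark \ref{r:sharp}). We know of no earlier far-field uniqueness theorem for rough surfaces that are neither locally perturbed nor periodic.

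The scattering matrix is a compression of the near-field operator to a window of horizontal frequencies. We show that such a window can be slid a little to the right, by analytic continuation through a strip version of Faddeev's directional Green's function \cite{Fa}. This uses the bounded height of the scatterers and no horizontal decay. The optical theorem then recovers what was lost at the left end, so the window grows. This second step is quadratic in the data and has no counterpart in the Born approximation. It requires a condition at grazing incidence. For random interfaces we verify the condition by sending the continuation parameter to $i\infty$, as Thomas \cite{Th} did for periodic operators, and counting dimensions per unit length.

Section \ref{s2} fixes the notation. Section \ref{s3} treats the direct problem and uniqueness from near-field data. Section \ref{s4} contains the continuation argument and the deterministic results. Random interfaces are studied in Section \ref{s5}, and Section \ref{s6} lists what remains open.

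\section{Preliminaries}\label{s2}

Fix $0<\ka_1<\ka_2$ and put $\eta:=\ka_2^2-\ka_1^2$. Let $f:\R\to\R$ be bounded and locally Lipschitz. Its graph is $\G$, the domains above and below it are $\Om_1$ and $\Om_2$, and $\ka:=\ka_j$ in $\Om_j$. The obstacle $D$ is a bounded, possibly empty, open set with $C^2$ boundary, such that $\ov D\cap\G=\emptyset$ and both sets $\Om_j\setminus\ov D$ are connected. We call $(f,D)$ a \emph{configuration}. Obstacles are allowed on either side, so the case of a denser upper medium follows by reflection.

Choose $h$ with $\G\cup\ov D\subset\{|x_2|<h-1\}$, and let $S:=\{|x_2|<h\}$. When two configurations are compared, we use a common $h$ and mark the second one by tildes.

A hat denotes the unitary Fourier transform in $x_1$, with dual variable $\xi$. For $v\in H^1(S)$,
\begin{equation}\label{sup}
\int_\R\sup_{|x_2|<h}|v(x_1,x_2)|^2\,dx_1\le C\|v\|_{L^2(S)}\|v\|_{H^1(S)},
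\end{equation}
and the same holds with $\hat v(\xi,x_2)$ on the left. Define the trace map
\[
\g v:=\big(\hat v(\cdot,h),\,\hat v(\cdot,-h)\big)\in H:=L^2(\R)\oplus L^2(\R).
\]
A pair of functions acts on $H$ by componentwise multiplication. We use the pairs $\beta$ and $M$ given by
\[
\beta_j(\xi):=(\ka_j^2-\xi^2)_+^{1/2},\qquad M_j(\xi):=(\xi^2-\ka_j^2)_+^{1/2}-i\beta_j(\xi),\qquad j=1,2.
\]
For real $t$ put $\sigma_t\phi:=\phi(\cdot-t)$, so that $\g(e^{itx_1}v)=\sigma_t\g v$.

A \emph{window} $W$ is a pair of subsets of $\R$. Set operations are componentwise, and null sets are ignored. The projection of $H$ onto the subspace $L^2(W)$ is denoted by $1_W$. We write
\[
W(a,b):=\big((-\ka_j+a,\ \ka_j+b)\big)_{j=1,2},\qquad P:=W(0,0),\qquad E_\vep:=P\setminus W(\vep,0),
\]
where $0<\vep<\ka_1$. Thus $P$ consists of the propagating frequencies, and $E_\vep$ of those which are nearly grazing and travel to the left.

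Let $\D_r:=\{t\in\mathbb C:|t|\le r,\ \im t\ge0\}$. A Banach space valued function is called \emph{analytic on $\D_r$} if it is norm continuous there and holomorphic in the interior. We need three classical facts.
\begin{enumerate}
\item[(F1)] A function that is analytic on $\D_r$ and vanishes on a real interval is zero. This follows from Schwarz reflection.
\item[(F2)] If $0\ne g\in L^2(\R)$ and $\hat g$ vanishes on a half-line, then $\int_\R\big|\log|g(x)|\big|(1+x^2)^{-1}dx<\infty$ \cite[Ch.~III]{Ko}.
\item[(F3)] For nonzero compactly supported $g,q\in L^2(\R)$, $\max\operatorname{supp}(g*q)=\max\operatorname{supp}g+\max\operatorname{supp}q$. This is Titchmarsh's theorem \cite[Theorem 4.3.3]{Ho}.
\end{enumerate}

\section{Mathematical formulation}\label{s3}

The field generated by a source $\rho\in L^2(S)$ satisfies
\[
\Delta u+\ka^2u=-\rho\quad\text{in }\R^2\setminus\ov D,\qquad u=0\quad\text{on }\pa D.
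\]
We impose the usual radiation condition for rough surfaces \cite{CM,LZ}:
\begin{equation}\label{rad}
\hat u(\xi,h+y)=e^{-M_1(\xi)y}\hat u(\xi,h),\qquad \hat u(\xi,-h-y)=e^{-M_2(\xi)y}\hat u(\xi,-h),\qquad y>0.
\end{equation}
Let $V:=\{v\in H^1(S):v=0\text{ in }D\}$, with antidual $V^*$, and define $A:V\to V^*$ by
\[
\langle Au,v\rangle:=\int_S(\nabla u\cdot\nabla\ov v-\ka^2u\ov v)\,dx+(M\g u,\g v)_H.
\]
For $\phi\in H$, the equation $Au=\rho+\g^*\phi$ is the weak form of the above problem in $S$, with the boundary conditions
\begin{equation}\label{bc}
(\pa_2+M_1)\hat u(\cdot,h)=\phi_1,\qquad(-\pa_2+M_2)\hat u(\cdot,-h)=\phi_2.
\end{equation}
Since $M$ is even and $\ka$ is real,
\begin{equation}\label{sym}
A^*u=\ov{A\ov u},\qquad A^*-A=2i\g^*\beta\g.
\end{equation}
We write $A^0$ for the operator with the same interface and no obstacle. The first lemma is proved by the standard Rellich argument of \cite{CM,LZ}.

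\begin{lemma}\label{l:wp}
$A^0$ is invertible, and the norm of its inverse is bounded in terms of $\ka_1,\ka_2,h$.
\end{lemma}

\begin{proof}
Let $A^0u=\rho\in L^2(S)$. Extending $u$ by \eqref{rad} and using interior regularity, we get $u\in H^2(S)$. Multiply the equation by $2(x_2-h)\pa_2\ov u$, take real parts and integrate. This gives
\begin{multline*}
2\|\pa_2u\|_{L^2}^2+\eta\int_\R(h-f)|u(x_1,f(x_1))|^2dx_1\\
=4h\int_\R\beta_2^2|\hat u(\xi,-h)|^2d\xi+\int_S(|\nabla u|^2-\ka^2|u|^2)\,dx+2\re\int_S(x_2-h)\rho\,\pa_2\ov u\,dx.
\end{multline*}
The imaginary and real parts of $\langle A^0u,u\rangle=(\rho,u)$ bound the first two terms on the right from above by $C\|\rho\|_{L^2}\|u\|_{L^2}$. The left side controls $\|u\|_{L^2}^2$, by integration along vertical segments starting on $\G$. Using the real part once more, we obtain $\|u\|_{H^1}\le C\|\rho\|_{L^2}$.

The operator $A^0+c$ is coercive for $c=\ka_2^2+1$. For any $u\in H^1(S)$ put $u_0:=(A^0+c)^{-1}A^0u$. Then $A^0(u-u_0)=cu_0\in L^2(S)$, so $\|u\|_{H^1}\le C\|A^0u\|$. By \eqref{sym} the adjoint is bounded below as well.
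\end{proof}

We now introduce the deformation used throughout the paper. Let $r_j(z):=\sqrt{z-\ka_j}\sqrt{z+\ka_j}$ for $\im z\ge0$, both roots having arguments in $[0,\pi/2]$. For $\im t\ge0$ set
\[
m_{t,j}(\xi):=\operatorname{sgn}(\xi-\ka_j)\,r_j(\xi+t),
\]
and define $A_t:V\to V^*$ by
\begin{equation}\label{At}
\langle A_tu,v\rangle:=\int_S\Big((\pa_1+it)u\,(\pa_1-it)\ov v+\pa_2u\,\pa_2\ov v-\ka^2u\ov v\Big)dx+(m_t\g u,\g v)_H.
\end{equation}
We have $m_0=M$, so $A_t=A$ at $t=0$. The function $r_j(z)-z$ is bounded and uniformly continuous on $\im z\ge0$, and holomorphic in the interior. Hence $t\mapsto m_t-M\in L^\infty$ and $t\mapsto A_t$ are analytic on every $\D_r$.

For real $t$, let $I_t$ be the window whose $j$th component is the interval between $\ka_j$ and $\ka_j+t$. Then $\sigma_tm_t$ equals $-M$ on $I_t$ and $M$ elsewhere. Therefore
\begin{equation}\label{conj}
e^{itx_1}A_te^{-itx_1}=A+\g^*B_t\g,\qquad B_t:=-2M1_{I_t},\qquad t\in\R.
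\end{equation}
The point is that for small $t<0$ the radiation condition is changed only at propagating frequencies.

When $A$ is invertible, we define the \emph{near-field operator}
\[
N:=\g A^{-1}\g^*:H\to H.
\]
We then fix $t_0\in(0,\ka_1)$ such that $A_t$ is invertible on $\D_{t_0}$ and $\|N\|\|B_t\|<1$ for $-t_0\le t\le t_0$. It depends only on $\ka_1,\ka_2,h$ and a bound for $\|A^{-1}\|$. For these real $t$, \eqref{conj} gives
\begin{equation}\label{res}
\sigma_t\g A_t^{-1}e^{-itx_1}=(I+NB_t)^{-1}\g A^{-1}.
\end{equation}

\begin{lemma}\label{l:rel}
Let $A^0u=\rho$, where $\rho\in L^2(S)$ has bounded support. If $\g u=0$ on $P$, then $\g u=0$.
\end{lemma}

\begin{proof}
Take $D=\emptyset$, and suppose that $\g u=0$ on $W(0,b)$ for some $b\ge0$. The function
\[
g(t):=1_{W(t_0,b)}\g A_t^{-1}(e^{-itx_1}\rho)
\]
is analytic on $\D_{t_0}$. For real $t$, \eqref{res} shows that $\sigma_tg(t)$ is the restriction of $\psi_t:=(I+NB_t)^{-1}\g u$ to $W(t_0+t,b+t)$. If $t<0$, then $B_t\g u=0$, so $\psi_t=\g u$ and $g(t)=0$.

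By (F1), $g(t_0)=0$. Thus $\psi_{t_0}$ vanishes on $W(2t_0,b+t_0)\supset I_{t_0}$, and so $\g u=(I+NB_{t_0})\psi_{t_0}=\psi_{t_0}$. Hence $\g u=0$ on $W(0,b+t_0)$, and by induction on $W(0,\infty)$. Reflection in $x_1$ deals with the remaining frequencies.
\end{proof}

To remove the obstacle, take a real $\zeta\in C_c^\infty(S)$ equal to $1$ near $\ov D$. For $u\in V$,
\begin{equation}\label{cut}
A^0\big((1-\zeta)u\big)=(1-\zeta)Au+\rho_u,\qquad\rho_u:=2\nabla\zeta\cdot\nabla u+u\Delta\zeta.
\end{equation}
The source $\rho_u$ lies in $L^2(S)$ and has compact support.

\begin{lemma}\label{l:wpD}
$A$ is invertible for every configuration.
\end{lemma}

\begin{proof}
If $Au=0$, then $0=\im\langle Au,u\rangle=-(\beta\g u,\g u)$, so $\g u=0$ on $P$. By \eqref{cut} and Lemma \ref{l:rel}, $\g u=0$. Then $u=0$ by \eqref{rad} and unique continuation. Next, coercivity of $A+c$, Lemma \ref{l:wp} and \eqref{cut} give, for all $u\in V$,
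\[
\|u\|_{H^1}\le C\big(\|Au\|_{V^*}+\|\rho_u\|_{H^1(S)^*}+\|\zeta u\|_{L^2}\big).
\]
The last two terms are compact seminorms on $V$, so the injective operator $A$ is bounded below. So is $A^*$, by \eqref{sym}.
\end{proof}

Let $J\phi(\xi):=\ov{\phi(-\xi)}$. From \eqref{sym} we obtain reciprocity and the optical theorem:
\begin{equation}\label{opt}
N^*=JNJ,\qquad N-N^*=2iN\beta N^*=2iN^*\beta N.
\end{equation}

We can now define the data. Let $g\in L^2(P)$ vanish near the endpoints of $P$. Consider the incident waves with Fourier transforms $\beta_1^{-1/2}g_1e^{-i\beta_1(x_2-h)}$ above $S$ and $\beta_2^{-1/2}g_2e^{i\beta_2(x_2+h)}$ below $S$. By \eqref{bc}, the total field in $S$ is $A^{-1}\g^*(-2i\beta^{1/2}g)$. The outgoing propagating waves, normalized in the same way, have amplitudes $\Sc g$, where
\begin{equation}\label{smat}
\Sc:=-I-2i\beta^{1/2}N\beta^{1/2}:L^2(P)\to L^2(P).
\end{equation}
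This is the \emph{scattering matrix}. It is unitary by \eqref{opt}, and it carries the same information as $1_PN1_P$. Increasing $h$ by $\delta$ replaces $\Sc$ by $e^{i\beta\delta}\Sc e^{i\beta\delta}$, so the equality $\Sc=\wt\Sc$ does not depend on $h$.

The last result of this section is of the same type as those in \cite{LZ,WY}. We include a proof, by the singular source method of \cite{Is,KK}, because our hypotheses differ.

\begin{lemma}\label{l:near}
If $N=\wt N$, then $f=\wt f$ and $D=\wt D$.
\end{lemma}

\begin{proof}
Let $G:=\Om_1\setminus\ov D$, and let $O$ be the component of $G\cap\wt G$ containing $\{x_2>h-1\}$. For $\phi\in H$, the fields $A^{-1}\g^*\phi$ and $\wt A^{-1}\g^*\phi$ have the same Cauchy data on $x_2=h$. Hence they agree in $O\cap S$. If $\rho\in C_c^\infty(O\cap S)$, then \eqref{sym} gives $(\g A^{-1}\rho,\phi)=\int\rho\,A^{-1}\g^*J\phi\,dx$. So $\g A^{-1}\rho=\g\wt A^{-1}\rho$, and unique continuation yields
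\begin{equation}\label{same}
A^{-1}\rho=\wt A^{-1}\rho\quad\text{in }O\cap S.
\end{equation}

Suppose that $G\ne\wt G$. After exchanging the configurations if necessary, $O\ne\wt G$. Since $\wt G$ is connected, there is a point $p\in\pa O\cap\wt G$. It belongs to $\G\cup\pa D$. Let $0\le\chi\in C_c^\infty(\wt G\cap S)$ equal $1$ near $p$, and let $y\in O$ tend to $p$. Choose $\chi_y\in C_c^\infty(O\cap S)$ equal to $1$ near $y$. Put $\Phi(x):=\frac i4H_0^{(1)}(\ka_1|x|)$, let $\Psi$ be $\Phi(\cdot-y)$ or one of its first derivatives, and take $\rho:=[\Delta,\chi_y]\Psi$. Then
\[
\wt A^{-1}\rho=(\chi-\chi_y)\Psi+\wt w,\qquad\wt w:=\wt A^{-1}[\Delta,\chi]\Psi,
\]
and $\wt w$ is bounded in $C^1$ near $p$, uniformly in $y$.

If $p\in\pa D$, then $A^{-1}\rho$ is continuous up to $\pa D$ and vanishes at $p$. With $\Psi=\Phi(\cdot-y)$, \eqref{same} shows that $\Phi(p-y)$ stays bounded as $y\to p$, which is false.

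If $p\in\G$, we may assume that $\chi=0$ near $\ov D$. Take $\Psi=\Psi_l:=\pa_l\Phi(\cdot-y)$ for $l=1,2$. Then
\[
A^{-1}\rho=(\chi-\chi_y)\Psi_l+w_l,\qquad w_l:=A^{-1}\big([\Delta,\chi]\Psi_l+\eta1_{\Om_2}\chi\Psi_l\big).
\]
Since $\chi\Psi_l$ is bounded in $L^{3/2}$, $w_l$ is bounded in $H^1(S)$, and $v_l:=\eta\,\Phi*(1_{\Om_2}\chi\Psi_l)$ is locally bounded, uniformly in $y$. Near $p$, the function $(\Delta+\ka_1^2)(w_l-v_l)=-\eta1_{\Om_2}w_l$ is bounded in $L^4$. Hence $w_l-v_l$ is bounded in $C^1$ there. By \eqref{same}, $w_l=\wt w$ near $y$, so $\nabla v_l(y)$ stays bounded. However,
\[
\pa_1v_1(y)+\pa_2v_2(y)=-\frac{\eta}{4\pi^2}\int_{\Om_2}\frac{\chi(x)}{|x-y|^2}\,dx+O(1).
\]
The integral tends to infinity by Fatou's lemma, because $\Om_2$ contains a truncated cone with vertex $p$.

Thus $G=\wt G$. The same argument from below shows that the sets $\Om_2\setminus\ov D$ coincide. The two sets determine $\G$, which is the intersection of their closures, and then $D$.
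\end{proof}

\section{Continuation from the far field to the near field}\label{s4}

In this section two configurations are given, and $t_0$ is chosen to work for both. Put $N_W:=1_WN1_W$. We say that the configurations \emph{agree on $W$} if $N_W=\wt N_W$. Equality of the scattering matrices means that they agree on $P$.

\begin{lemma}\label{l:slide}
Let $a\le0\le b$. If the configurations agree on $W(a,b)$, then they agree on $W(a+t,b+t)$ for $0<t\le t_0$.
\end{lemma}

\begin{proof}
The family $N(t):=\g A_t^{-1}\g^*$ is analytic on $\D_{t_0}$. If $t$ is real and $W\supset I_t$, then \eqref{res} and the Neumann series give
\begin{equation}\label{comp}
1_W\sigma_tN(t)\sigma_{-t}1_W=(I+N_WB_t)^{-1}N_W=N_W(I+B_tN_W)^{-1}.
\end{equation}
Let $0<\delta<t_0$ and $-\delta<t<0$. Both $I_t$ and $W(a+\delta+t,b+t)$ lie in $W(a,b)$. Applying \eqref{comp} with $W=W(a,b)$, we find
\[
1_{W(a+\delta,b)}\big(N(t)-\wt N(t)\big)1_{W(a+\delta,b)}=0.
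\]
By (F1) this holds on all of $\D_{t_0}$. We may then let $\delta\to0$.

Now take $0<t\le t_0$ and $W=W(a+t,b+t)$, which contains $I_t$. By \eqref{comp},
\[
(I+N_WB_t)^{-1}N_W=\wt N_W(I+B_t\wt N_W)^{-1}.
\]
Clearing the inverses gives $N_W+N_WB_t\wt N_W=\wt N_W+N_WB_t\wt N_W$, so $N_W=\wt N_W$.
\end{proof}

Sliding does not change the length of the window. To increase it we use the following property of a single configuration.
\begin{enumerate}
\item[(G)] There is $\vep\in(0,\ka_1)$ such that, for every $g\in L^2(E_\vep)$,
\begin{equation}\label{G}
N\beta^{1/2}g=0\ \text{ on }W(\vep,0)\quad\Longrightarrow\quad N\beta^{1/2}g=0\ \text{ on }W(\vep,\infty).
\end{equation}
\end{enumerate}
In words, a grazing beam that is scattered into no other propagating direction excites no evanescent wave of positive frequency. If \eqref{G} holds for one $\vep$, it holds for all smaller ones.

\begin{lemma}\label{l:grow}
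Let $(f,D)$ satisfy \eqref{G} with $\vep\le t_0$, and let $b\ge0$. If the configurations agree on $W(0,b)$, then they agree on $W(0,b+\vep)$.
\end{lemma}

\begin{proof}
Put $W:=W(\vep,b+\vep)$ and $W':=W(\vep,b)$. By Lemma \ref{l:slide}, $N_W=\wt N_W$. Define
\[
K:=1_WN\beta^{1/2}:L^2(E_\vep)\to L^2(W),
\]
and $\wt K$ likewise. Since $P$ is the disjoint union of $E_\vep$ and $P\cap W$, the optical theorem gives
\[
2iKK^*=N_W-N_W^*-2iN_W\beta N_W^*.
\]
Hence $KK^*=\wt K\wt K^*$. Agreement on $W(0,b)$ gives $1_{W'}K=1_{W'}\wt K=:K'$. Therefore
\[
(K-\wt K)K'^*=(KK^*-\wt K\wt K^*)1_{W'}=0.
\]
If $Q$ is the orthogonal projection onto $\ker K'$, this says that $K(I-Q)=\wt K(I-Q)$. Subtracting the corresponding terms from $KK^*=\wt K\wt K^*$, we get $KQK^*=\wt KQ\wt K^*$. By \eqref{G}, $KQ=0$. Hence $\wt KQ=0$ too, and $K=\wt K$.

Multiplication by $\beta^{1/2}$ has dense range in $L^2(E_\vep)$, so $1_WN1_P=1_W\wt N1_P$. By \eqref{opt},
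\[
1_WN^*1_P=1_WN1_P\,(I-2i\beta N_P^*),
\]
so also $1_PN1_W=1_P\wt N1_W$. The configurations thus agree on $P\cup W=W(0,b+\vep)$.
\end{proof}

\begin{theorem}\label{t:main}
Let $(f,D)$ satisfy {\rm(G)}, and let $(\wt f,\wt D)$ be any configuration with $\Sc=\wt\Sc$. Then $f=\wt f$ and $D=\wt D$. Condition {\rm(G)} holds in particular if $1_{P\setminus E_\vep}\Sc$ is injective on $L^2(E_\vep)$ for some $\vep\in(0,\ka_1)$.
\end{theorem}

\begin{proof}
Decrease $\vep$ so that $\vep\le t_0$. Starting from $P$ and repeating Lemma \ref{l:grow}, we get agreement on $W(0,2b)$ for every $b>0$. Reciprocity turns this into agreement on $W(-2b,0)$. Finitely many applications of Lemma \ref{l:slide} then give agreement on $W(-b,b)$. Letting $b\to\infty$, we obtain $N=\wt N$, and Lemma \ref{l:near} applies. For the last assertion, \eqref{smat} shows that the premise of \eqref{G} forces $g=0$.
\end{proof}

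We now verify (G) for a deterministic class. The argument adapts a simple case of Beurling's gap theorem \cite[Ch.~VII]{Ko}.

\begin{theorem}\label{t:flat}
Suppose that there are $c>0$ and $R_n\to\infty$ with
\begin{equation}\label{flat}
|f(x_1)|\le e^{-cR_n}\qquad\text{for }R_n\le x_1\le2R_n.
\end{equation}
Then every configuration $(f,D)$ is determined by its scattering matrix among all configurations.
\end{theorem}

\begin{proof}
We check \eqref{G} for any $\vep\in(0,\ka_1)$. Let $Au=\g^*\phi$ with $\phi\in L^2(E_\vep)$, and let $\g u=0$ on $W(\vep,0)$. Denote by $\ka_0(x_2)$ the wavenumber of the flat interface $x_2=0$. By \eqref{cut}, $v:=(1-\zeta)u$ solves
\[
\Delta v+\ka_0^2v=-\rho\quad\text{in }S,\qquad\rho:=\rho_u+(\ka^2-\ka_0^2)v\in L^2(S).
\]
By \eqref{sup} and \eqref{flat}, the $L^2$ norm of $\rho$ on $\{R_n<x_1<2R_n\}$ is $O(e^{-cR_n/2})$.

Let $\psi(\xi,\cdot)$ solve $\psi''+(\ka_0^2-\xi^2)\psi=0$ with Cauchy data $(1,0)$ or $(0,1)$ at $x_2=0$. It is entire in $\xi$, and $|\psi|\le Ce^{C|\xi|}$ for $|x_2|\le h$. Put
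\[
F(\xi):=\int_{-h}^h\hat\rho\,\psi\,dx_2=\big[\hat v\,\pa_2\psi-\psi\,\pa_2\hat v\big]_{x_2=-h}^{x_2=h}.
\]
For $0<\xi<\ka_1$, the Cauchy data of $\hat v$ at $\pm h$ vanish by \eqref{bc}. So $F=0$ there.

We claim that $F=0$ on $(0,\infty)$. Let $\xi_0:=\ka_1/2$ and define $g$ by $\hat g=1_{(\xi_0,\infty)}e^{-\xi^2}F$. Define $g_R$ in the same way, with the sharp cutoff replaced by the entire function
\[
\chi_R(\xi):=\Big(\frac R{2\pi}\Big)^{1/2}\int_{\xi_0}^\infty e^{-R(\xi-s)^2/2}\,ds.
\]
On $\R\setminus(0,\ka_1)$ the two cutoffs differ by at most $e^{-R\xi_0^2/2}$. Hence $|g-g_R|\le Ce^{-R\xi_0^2/2}$. Moreover,
\[
g_R(x)=\int_Sk_R(x-y_1,y_2)\rho(y)\,dy,\qquad k_R(x,y_2):=\frac1{2\pi}\int_\R e^{ix\xi-\xi^2}\chi_R(\xi)\psi(\xi,y_2)\,d\xi.
\]
We have $|\chi_R(\xi)|\le e^{R(\im\xi)^2/2}$. Integrating on the lines $\im\xi=0$ and $\im\xi=\pm\frac14$ gives
\[
|k_R(x,y_2)|\le C\min\{1,\ e^{R/32-|x|/4}\}.
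\]
Take $R=R_n$ and $5R/4\le x\le7R/4$. The region $y_1\notin[R,2R]$ contributes $O(e^{-R/32})$ to $g_R(x)$, and the rest contributes $O(R^{1/2}e^{-cR/2})$. So $|g|\le Ce^{-c'R_n}$ on $[5R_n/4,7R_n/4]$, for some $c'>0$. The integrals of $|\log|g||/(1+x^2)$ over these intervals do not tend to zero. By (F2), $g=0$, which proves the claim.

The claim holds for both choices of $\psi$. Since Wronskians are constant, for almost every $\xi>0$ the Cauchy data of $\hat v(\xi,\cdot)$ at $h$ and at $-h$ belong to a single solution $w$ of $w''+(\ka_0^2-\xi^2)w=0$. By \eqref{bc}, $w=w(0)e^{-M_1x_2}$ for $x_2>0$ and $w=w(0)e^{M_2x_2}$ for $x_2<0$. Continuity of $w'$ gives $(M_1+M_2)w(0)=0$, and $M_1+M_2$ has no zeros. Thus $\g u=0$ for $\xi>0$, so \eqref{G} holds and Theorem \ref{t:main} applies.
\end{proof}

By reflection, the intervals in \eqref{flat} may also lie on the negative axis. So the theorem covers every profile that vanishes, or decays exponentially, on a half-line.

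It also covers generic decaying profiles. Let $X$ be a Banach or Fr\'echet space of locally Lipschitz functions, continuously embedded in $L^\infty(\R)$, in which compactly supported functions are dense. Examples are $C_0^1(\R)$, $H^2(\R)$ and the Schwartz space. For each $m$, the set
\[
\bigcup_{R>m}\Big\{f\in X:\max_{[R,2R]}|f|<e^{-R}\Big\}
\]
is open and dense. Hence \eqref{flat} holds on a dense $G_\delta$ subset of $X$.

\begin{remark}\label{r:sharp}
Condition (G) cannot be dropped. Let $D=\emptyset$, and let $f$ be nonconstant with period $\ell\le\pi/\ka_2$. Then $\Sc$ commutes with multiplication by $e^{i\ell\xi}$. This function is injective on $(-\ka_2,\ka_2)$, so $\Sc$ commutes with every bounded function of $\xi$. All horizontal translates of $f$ therefore have the same scattering matrix.
\end{remark}

\section{Random interfaces}\label{s5}

Let $(\theta_y)_{y\in\R}$ be an ergodic measure-preserving flow on a standard probability space. A \emph{random interface} is a jointly measurable family of locally Lipschitz functions $f_\omega$, bounded by a deterministic constant, with $f_{\theta_y\omega}(x)=f_\omega(x+y)$. We usually omit $\omega$. Until Theorem \ref{t:random}, $h$ is fixed and $D=\emptyset$. By Lemma \ref{l:wp}, $t_0$ can be chosen independently of $\omega$.

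Define a random distribution on $\R$ by
\[
Y(\lambda):=\int_S\ka^2(x)e^{-i\lambda x_1-\lambda x_2}\,dx,
\]
where one integrates against a test function in $\lambda$ first. Away from $\lambda=0$ it equals $-\eta\lambda^{-1}\int_\R e^{-i\lambda x-\lambda f(x)}dx$, which does not depend on $h$. Our hypothesis is:
\begin{enumerate}
\item[(R)] With positive probability, $Y$ does not vanish identically on $(\ka_2-\ka_1,2\ka_2)$.
\end{enumerate}

\begin{lemma}\label{l:mix}
Suppose that the function $f$ is nonconstant with positive probability, and that there are $C,c>0$ with
\begin{equation}\label{mix}
\big|\operatorname{Cov}(1_{\{f(0)>a\}},1_{\{f(x)>b\}})\big|\le Ce^{-c|x|}\qquad\text{for all }a,b,x\in\R.
\end{equation}
Then {\rm(R)} holds for all $0<\ka_1<\ka_2$.
\end{lemma}

\begin{proof}
Put $q:=\ka^2-\E\ka^2$. By \eqref{mix}, the function
\[
\Sigma(\lambda):=\int_{-h}^h\int_S\E\big[q(x)q(0,y_2)\big]e^{-i\lambda x_1-\lambda(x_2+y_2)}\,dx\,dy_2
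\]
is real analytic on $\R$. If $\Psi(x)=\int\psi(\lambda)e^{-i\lambda x_1-\lambda x_2}d\lambda$ belongs to $L^1(S)\cap L^2(S)$, Plancherel's theorem gives
\begin{equation}\label{var}
\E\Big|\int_Sq\Psi\,dx\Big|^2=2\pi\int_\R|\psi|^2\,\Sigma\,d\lambda.
\end{equation}
When $\Psi$ has integral zero on horizontal lines, $q$ may be replaced by $\ka^2$ on the left. If (R) fails, it follows that $\Sigma$ vanishes on an interval, and hence everywhere.

Write $z=x_1+ix_2$, and let $|\im w|>h$. The conjugate of $(z-w)^{-3}$ is an admissible $\Psi$, with $\psi$ a multiple of $\lambda^2e^{i\lambda\ov w}$ on a half-line. By \eqref{var} and continuity in $w$, almost surely $\int_S\ka^2(z-w)^{-3}dx=0$ for all such $w$. Integration in $x_2$ turns this into
\[
\int_\G(z-w)^{-2}\,d\mu(z)=0,
\]
where $\mu$ is the measure $dx_1$ on $\G$. Fix $w_0\notin\G$ and let $\mathcal C(w):=\int_\G\big((z-w)^{-1}-(z-w_0)^{-1}\big)d\mu(z)$. By analytic continuation, $\mathcal C$ equals a constant $c_j$ in $\Om_j$. In the sense of distributions,
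\[
-\pi\mu=\ov\pa\mathcal C=\tfrac12(c_1-c_2)(i-f')\mu.
\]
So $f'$ is constant. The bounded function $f$ is then almost surely constant, a contradiction.
\end{proof}

Condition \eqref{mix} holds for every process with a finite range of dependence. It also holds for bounded Lipschitz functions of a smooth stationary Gaussian process with exponentially decaying covariance.

We shall measure subspaces by their dimension per unit length; see, e.g., \cite{LPV} for the following standard construction. Each of $L^2(\R)$, $L^2(S)$, $\ell^2(\Z)$ and their finite direct sums has the form $\ell^2(\Z;H_0)$, with the unit translation $U$ acting as the shift. Functions of $\xi$ are identified with their inverse Fourier transforms. An essentially bounded measurable family of operators between such spaces is \emph{covariant} if $T_{\theta_1\omega}U=UT_\omega$. The covariant operators on one space form a von Neumann algebra. It has the faithful normal semifinite trace
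\[
\tau(T):=\E\operatorname{tr}(p_0T_\omega p_0),
\]
where $p_0$ is the projection onto the cell with index $0$.

A family $X$ of closed subspaces is covariant if its orthogonal projection is, and $\dim X$ denotes the trace of that projection. Thus $\dim\ell^2(\Z)=1$, and $\dim L^2(I)=|I|/2\pi$ for an interval $I$ of frequencies. Two nested covariant subspaces of the same finite dimension coincide almost surely. If $T$ is covariant, polar decomposition gives
\begin{equation}\label{rank}
\dim X=\dim(X\cap\ker T)+\dim\ov{TX}.
\end{equation}
Finally, modulation by $e^{itx_1}$, together with modulation by $e^{itn}$ on $\ell^2(\Z)$, maps covariant subspaces to covariant subspaces of the same dimension.

The next lemma rests on the subharmonicity of the Fuglede--Kadison determinant, due to Brown \cite{Br}.

\begin{lemma}\label{l:dim}
Let $T(t)$ be covariant operators on a covariant subspace $X$ with $\dim X<\infty$, analytic on $\D_r$ in the essential supremum norm. If $\dim\ker T(t)\ge d$ on a real interval, then the same holds on all of $\D_r$.
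\end{lemma}

\begin{proof}
Suppose that $d':=d-\dim\ker T(t_1)>0$ at an interior point $t_1$. Let $K(t)$ be the restriction of $T(t)$ to $X\ominus\ker T(t_1)$. By \eqref{rank}, $\dim\ker K(t)\ge d'$ on the interval. For $0<\delta<1$ put $\ell_\delta(t):=\tau\log(K^*K+\delta)$, the trace being taken on the domain of $K$. This function is continuous on $\D_r$. It is subharmonic, since
\[
\pa_t\pa_{\bar t}\ell_\delta=\delta\,\tau\big((K^*K+\delta)^{-1}\dot K^*(KK^*+\delta)^{-1}\dot K\big)\ge0,\qquad\dot K:=dK/dt.
\]
We have $\ell_\delta\le C$ on $\D_r$, and $\ell_\delta\le C+d'\log\delta$ on the interval. Hence $\ell_\delta(t_1)\le C+\alpha d'\log\delta$, where $\alpha>0$ is the harmonic measure of the interval at $t_1$. But the spectral theorem and dominated convergence give $\ell_\delta(t_1)/\log\delta\to\dim\ker K(t_1)=0$ as $\delta\to0$. This is a contradiction.

The bound extends to the boundary because $\dim\ker T(t)=\inf_{\delta>0}\tau\big(\delta(T^*T+\delta)^{-1}\big)$ is upper semicontinuous.
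\end{proof}

For compactly supported $g\in L^2(\R)$, define $u_g$ by $\hat u_g(\xi,x_2):=e^{\xi x_2}g(\xi)$. Then
\begin{equation}\label{conv}
(Y*g)(\xi)=2\pi\int_{-h}^he^{-\xi x_2}\,\widehat{\ka^2u_g}(\xi,x_2)\,dx_2.
\end{equation}
So convolution with $Y$ is a covariant operator from $L^2(I)$ to $L^2(I')$ for any bounded intervals $I,I'$. We denote it by $L_\vep$ when $I=(-\ka_2,-\ka_2+\vep)$ and $I'=(-\ka_1+\vep,\ka_2)$.

\begin{lemma}\label{l:inj}
Assume {\rm(R)}. For all sufficiently small $\vep>0$, $L_\vep$ is almost surely injective.
\end{lemma}

\begin{proof}
By (R), there is $\lambda_0\in(\ka_2-\ka_1,2\ka_2)$ that has no neighbourhood on which $Y$ vanishes almost surely. Choose $\ell>0$ with $[\lambda_0-3\ell,\lambda_0+3\ell]\subset(\ka_2-\ka_1,2\ka_2)$. Let $Lg$ be the restriction of $Y*g$ to $(\lambda_0-\ell,\lambda_0+2\ell)$.

Suppose that $\vep<\ell$ and that $L_\vep$ has a kernel with positive probability. This event is invariant under the flow, so it has probability one. After a frequency shift by $\ka_2$, we get almost surely a nonzero $g\in L^2(0,\vep)$ with $Y*g=0$ on $(\lambda_0-2\ell,\lambda_0+2\ell)$. Then
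\[
g*p\in L^2(0,\ell+\vep)\quad\text{and}\quad L(g*p)=0\qquad\text{for all }p\in L^2(0,\ell).
\]
The restrictions of these functions to $(\vep,\ell)$ are dense in $L^2(\vep,\ell)$. Indeed, if $q\in L^2(\vep,\ell)$ is orthogonal to all of them, then $\ov q*g(-\,\cdot)$ vanishes on $(0,\infty)$, and (F3) forces $q=0$.

By \eqref{rank}, the kernel of $L$ in $L^2(0,\ell+\vep)$ has dimension at least $(\ell-\vep)/2\pi$. Using \eqref{rank} again, we get $\dim\ov{L(L^2(0,\ell))}\le\vep/\pi$. If this happened for arbitrarily small $\vep$, then $L$ would vanish on $L^2(0,\ell)$ almost surely. Then $Y=0$ near $\lambda_0$ almost surely, contrary to the choice of $\lambda_0$.
\end{proof}

The operator $L_\vep$ describes the limit $t\to i\infty$ of the grazing problem, in the following sense.

\begin{lemma}\label{l:large}
Let $0<\vep<\min\{\ka_1,\ka_2-\ka_1\}$. There are deterministic constants $C,s_0$ with the following property. Let $s\ge s_0$ and
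\begin{equation}\label{ker}
A_{is}u=\g^*\phi,\qquad\phi\in L^2(E_\vep),\qquad\g u=0\ \text{ on }W(\vep,0).
\end{equation}
With $z:=\xi+is$, put
\[
g:=\tfrac12\,1_{(-\ka_2,-\ka_2+\vep)}\,e^{zh}\,(\hat u+z^{-1}\pa_2\hat u)\big|_{x_2=-h}.
\]
Then $\|u\|_{L^2(S)}\le C\|g\|$ and $\|L_\vep g\|\le Cs^{-1}\|g\|$.
\end{lemma}

\begin{proof}
For almost every $\xi$ we have $\pa_2^2\hat u-z^2\hat u=-\widehat{\ka^2u}$, and \eqref{bc} holds with $m_{is}$ in place of $M$. Put $u_\pm:=\frac12(\hat u\pm z^{-1}\pa_2\hat u)$. Then $\hat u=u_++u_-$ and
\begin{equation}\label{ode}
\pa_2u_\pm=\pm zu_\pm\mp(2z)^{-1}\widehat{\ka^2u}.
\end{equation}
Let $n(\xi):=\sup_{|x_2|<h}|\hat u(\xi,x_2)|$. It lies in $L^2(\R)$ by \eqref{sup}, and $\|u\|_{L^2(S)}\le C\|n\|$.

We have $|z|\ge s$. Also $|r_j(z)-z|=\ka_j^2/|r_j(z)+z|\le\ka_j^2/s$, because $\im r_j\ge0$. On $W(\vep,0)$ both Cauchy data vanish, by \eqref{ker} and the boundary conditions. Using the boundary conditions at the other frequencies, we see that each of the following is bounded by $Cs^{-2}n(\xi)$:
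\begin{equation}\label{four}
\begin{aligned}
&|u_+(\xi,h)|&&\text{for }\xi>-\ka_1+\vep,\\
&|u_+(\xi,-h)|&&\text{for }\xi<\ka_2,\ \xi\notin(-\ka_2,-\ka_2+\vep),\\
&|u_-(\xi,h)|&&\text{for }\xi<-\ka_1,\\
&|u_-(\xi,-h)|&&\text{for }\xi>-\ka_2+\vep.
\end{aligned}
\end{equation}
Integrate the equation for $u_+$ from $x_2=h$ if $\xi>0$, and from $x_2=-h$ if $\xi<0$. Integrate the equation for $u_-$ from $x_2=h$ if $\xi<-\ka_1$, and from $x_2=-h$ if $\xi>-\ka_1$. All exponential factors that occur are bounded by $e^{2h\ka_1}$. Hence
\[
\Big\|\sup_{|x_2|<h}|\hat u-e^{zx_2}g|\Big\|_{L^2(\R)}\le Cs^{-1}\|n\|.
\]
For large $s$ this gives $\|n\|\le C\|g\|$, which proves the first assertion. It also gives
\begin{equation}\label{born}
\|u-e^{isx_2}u_g\|_{L^2(S)}\le Cs^{-1}\|g\|.
\end{equation}

For $-\ka_1+\vep<\xi<\ka_2$, both bounds on $u_+$ in \eqref{four} apply. By \eqref{ode},
\[
\int_{-h}^he^{-zx_2}\,\widehat{\ka^2u}\,dx_2=-2z\big[e^{-zx_2}u_+\big]_{x_2=-h}^{x_2=h}.
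\]
The right side has $L^2$ norm at most $Cs^{-1}\|g\|$ on this interval. By \eqref{born} and \eqref{conv}, the left side equals $(2\pi)^{-1}L_\vep g$ up to an error of the same size.
\end{proof}

\begin{lemma}\label{l:Z}
Assume {\rm(R)}. For all sufficiently small $\vep>0$, the space
\[
Z_\vep:=\{\phi\in L^2(E_\vep):N\phi=0\text{ on }W(\vep,0)\}
\]
is almost surely zero.
\end{lemma}

\begin{proof}
Take $\vep$ so small that Lemmas \ref{l:inj} and \ref{l:large} apply with $2\vep$, and fix $s\ge s_0$. The operator $A_t$ need not be invertible on $\D_{2s}$, so we first modify it. Since $m_t-M$ is bounded and $\re M\ge0$, \eqref{sup} gives
\[
\re\langle A_tu,u\rangle\ge\tfrac12\|u\|_{H^1}^2-c\|u\|_{L^2}^2,\qquad t\in\D_{2s},
\]
with a deterministic $c>0$. Let $\Pi$ be the spectral projection of the Neumann Laplacian in $S$ for $[0,4c]$. Then $c\|u-\Pi u\|_{L^2}^2\le\frac14\|\nabla u\|_{L^2}^2$, so $A_t+c\Pi$ is uniformly coercive. The range of $\Pi$ consists of finitely many cosine modes in $x_2$ with band-limited coefficients. Hence $\tau(\Pi)<\infty$.

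For $v\in\operatorname{Range}\Pi$ and $\phi\in L^2(E_{2\vep})$, define
\[
T(t)(v,\phi):=\big(v-\Pi u,\ 1_{W(2\vep,0)}\g u\big),\qquad u:=(A_t+c\Pi)^{-1}(cv+\g^*\phi).
\]
This family is covariant and analytic on $\D_{2s}$, and its domain has finite dimension. Its kernel consists of the pairs $(\Pi u,\phi)$ with $A_tu=\g^*\phi$ and $\g u=0$ on $W(2\vep,0)$.

Let $\phi\in Z_\vep$, $u=A^{-1}\g^*\phi$ and $-\vep<t<0$. Then $B_t\g u=0$, so \eqref{conj} gives $A_t(e^{-itx_1}u)=\g^*\sigma_{-t}\phi$. Moreover, $\sigma_{-t}\phi\in L^2(E_{2\vep})$, and $\sigma_{-t}\g u=0$ on $W(2\vep,0)$. The projection of $\ker T(t)$ to the second summand thus contains $\sigma_{-t}Z_\vep$. Hence $\dim\ker T(t)\ge\dim Z_\vep$ for these $t$. By Lemma \ref{l:dim}, the same holds at $t=is$.

Let $Q_s$ be the spectral projection of $|L_{2\vep}|$ for $[0,C/s]$, with $C$ from Lemma \ref{l:large}. On $\ker T(is)$, consider the map $(v,\phi)\mapsto Q_sg$, with $g$ as in that lemma. It is covariant. It is bounded because the boundary condition expresses $\pa_2\hat u(\cdot,-h)$ through $\g u$ and $\phi$. It is also injective: if $Q_sg=0$, the inequality $\|L_{2\vep}g\|\le Cs^{-1}\|g\|$ forces $g=0$, and then $u=0$ and $\phi=0$. Therefore
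\[
\dim Z_\vep\le\dim\ker T(is)\le\tau(Q_s).
\]
As $s\to\infty$, the right side tends to $\dim\ker L_{2\vep}$, which is zero by Lemma \ref{l:inj}.
\end{proof}

An obstacle destroys stationarity. By \eqref{cut} it acts as a compactly supported source, and we restore stationarity by placing such a source in every cell.

\begin{lemma}\label{l:loc}
Assume {\rm(R)}, and let $\vep>0$ be sufficiently small. Almost surely the following holds. If $\phi\in L^2(E_\vep)$, $\rho\in L^2(S)$ has bounded support, and
\begin{equation}\label{pair}
\g A^{-1}(\g^*\phi+\rho)=0\quad\text{on }W(\vep,0),
\end{equation}
then $\phi=0$.
\end{lemma}

\begin{proof}
Choose $\vep$ with $4\vep\le t_0$ and $Z_{4\vep}=0$ almost surely. Fix an integer $R$ and a unit vector $\psi\in L^2(E_\vep)$. The pairs $(\phi,\rho)$ that satisfy \eqref{pair}, with $\rho=0$ for $|x_1|>R$, form a measurable family of closed subspaces. Let $(\phi_\omega,\rho_\omega)$ be the orthogonal projection of $(\psi,0)$ onto this subspace. Its squared norm is $(\phi_\omega,\psi)\le1$. It suffices to show that $\phi_\omega=0$ almost surely. Indeed, every such pair then has $\phi\perp\psi$, and countably many choices of $R$ and $\psi$ finish the proof.

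For $c\in\ell^2(\Z)$ put
\[
\mathcal E_tc:=\sum_{n\in\Z}c_ne^{-it(x_1-n)}\rho_{\theta_n\omega}(x_1-n,x_2).
\]
The supports have bounded overlap, so $\mathcal E_t:\ell^2(\Z)\to L^2(S)$ is covariant and entire in $t$. On $L^2(E_{2\vep})\oplus\ell^2(\Z)$ define
\[
T(t)(\phi,c):=1_{W(2\vep,0)}\g A_t^{-1}(\g^*\phi+\mathcal E_tc),\qquad t\in\D_{t_0}.
\]
The translate by $n$ of $(\phi_{\theta_n\omega},\rho_{\theta_n\omega})$ satisfies \eqref{pair} for $f_\omega$. Modulate it as in the proof of Lemma \ref{l:Z}. For $-\vep<t<0$, this produces an element of $\ker T(t)$ whose second component is the $n$th basis vector $e_n$. So $\dim\ker T(t)\ge1$ for these $t$. By Lemma \ref{l:dim}, $\dim\ker T(2\vep)\ge1$.

Now consider the covariant subspace
\[
X:=\big\{(\phi,c)\in L^2(E_{4\vep})\oplus\ell^2(\Z):\g A^{-1}(\g^*\phi+\mathcal E_0c)=0\text{ on }W(4\vep,0)\big\}.
\]
Since $Z_{4\vep}=0$, its projection to $\ell^2(\Z)$ is injective. Hence $\dim X\le1$.

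Let $t=2\vep$, let $(\phi,c)\in\ker T(t)$, and put $c_n':=e^{itn}c_n$. By \eqref{conj}, the function $w:=e^{itx_1}A_t^{-1}(\g^*\phi+\mathcal E_tc)$ solves
\[
(A+\g^*B_t\g)w=\g^*\sigma_t\phi+\mathcal E_0c'.
\]
Its trace $\g w$ vanishes on $W(4\vep,2\vep)\supset I_t$. So the term with $B_t$ drops out, and $(\sigma_t\phi,c')\in X$. These pairs form a covariant subspace of $X$ of dimension at least $1$, which must be all of $X$. Each $\sigma_t\phi$ vanishes on $E_{2\vep}$. Since $(\phi_\omega,e_0)\in X$ and $\phi_\omega\in L^2(E_\vep)$, we conclude that $\phi_\omega=0$ almost surely.
\end{proof}

\begin{theorem}\label{t:random}
Let $0<\ka_1<\ka_2$, and let $f_\omega$ be a random interface satisfying {\rm(R)}. In particular, it may be any non-flat random interface satisfying \eqref{mix}. Then for almost every $\omega$ the following holds. If $(f_\omega,D)$ and $(\wt f,\wt D)$ are any two configurations with the same scattering matrix, then $\wt f=f_\omega$ and $\wt D=D$.
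\end{theorem}

\begin{proof}
The second sentence is Lemma \ref{l:mix}. Apply Lemma \ref{l:loc} for every sufficiently large integer $h$, and discard the countably many null sets. Given the two configurations, choose such an $h$ that is admissible for both, and take the corresponding $\vep$.

Let $A$ now be the operator of $(f_\omega,D)$. Suppose that $Au=\g^*\phi$, with $\phi\in L^2(E_\vep)$ and $\g u=0$ on $W(\vep,0)$. By \eqref{cut}, $A^0((1-\zeta)u)=\g^*\phi+\rho_u$. Lemma \ref{l:loc} gives $\phi=0$. Hence $(f_\omega,D)$ satisfies (G), and Theorem \ref{t:main} applies.
\end{proof}

A uniformly translated grating from Remark \ref{r:sharp} is a random interface in our sense. So (R) cannot be omitted from the theorem.

\section{Conclusions}\label{s6}

For random interfaces with exponentially decaying correlations, and for generic decaying ones, the propagating waves at one frequency determine the whole near-field operator. They therefore determine the interface, on all length scales, together with the buried obstacles. For these interfaces, the loss of information in the diffraction limit comes from the linearization.

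The results concern exact data and make no claim of stability. They use waves on both sides of the interface, and the continuation argument is two-dimensional. Reflection-only data and the three-dimensional problem remain open. We also do not know whether subwavelength gratings are the only configurations that their scattering matrix fails to determine.

\end{document}
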